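\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}
\newcommand{\Eff}{\mathit{Eff}}
\newcommand{\Rat}{\mathit{Rat}}
\newcommand{\Step}{\mathit{Step}}
\newcommand{\opt}{\mathit{opt}}

\begin{document}
\title{As Good as a Single Trade:\\Dominant-Strategy Budget-Balanced Mechanisms\\with the Optimal Welfare Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In bilateral trade, the largest fraction of the optimal welfare that can be guaranteed with dominant strategies, individual rationality, and budget balance is that of the best fixed price, recently determined to be $\beta=0.73802\ldots$. For markets with many agents, the optimal fraction has remained unknown. The best known guarantees are $1/2$ for matching markets and combinatorial markets, and $1/3$ for matroid double auctions with strong budget balance.

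We show that the optimal fraction is exactly $\beta$ in\ \ 1)~matching markets and matroid double auctions, with strong budget balance, and\ \ 2)~single-parameter markets with arbitrary downward-closed constraints and combinatorial markets with gross-substitutes buyers, with weak budget balance. Our mechanisms use no prior on the buyers, and their incentive and budget properties hold for every outcome of their coins. We also obtain $2/3$ with strong budget balance under every downward-closed constraint, and $0.553$ with weak budget balance for XOS buyers.
\end{abstract}

\section{Introduction}

A two-sided market consists of sellers, who own items, and buyers, who may value those items more. Its designer would like to maximize welfare using a mechanism in which honesty is a dominant strategy (DSIC), no participant ever loses (IR), and no subsidy is ever needed. The last requirement is called weak budget balance (WBB). Strong budget balance (SBB) further requires that the mechanism keep no money.

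These requirements rule out full efficiency already with one buyer and one seller \citep{MS83}. Two lines of work ask what fraction of the optimal expected welfare they do allow.

\paragraph{Guarantees for a Single Trade}
In bilateral trade, the only candidates are essentially fixed prices \citep{HR87}. \citet{BD14,BD21} showed that a fixed price guarantees $1/2$, and then $1-1/e$, of the optimal welfare. After further improvements \citep{KPV22,CW23,LRW23}, the optimal guarantee was determined to be $\beta=0.73802\ldots$ (\citealp{JGC26}; see also \citealp{Lin26}).

\paragraph{Guarantees for Markets}
\citet{CB16} obtained $1/16$ with SBB for double auctions in which the trading buyers must be independent in a matroid. \citet{CB17} obtained $1/6$ with SBB for XOS buyers and sellers of one item each. \citet{DFLLR21} obtained $1/(3+\sqrt3)\approx0.211$ with SBB for double auctions with downward-closed constraints on the buyers, and $1/2$ with WBB for subadditive buyers. \citet{BK21} obtained $1/3$ with SBB and $1/2$ with WBB for matroid double auctions, and $1/2$ with SBB for XOS buyers. To our knowledge, no guarantee above $1/2$ is known for any of these classes, or for matching markets, while the only known upper bound is $\beta$.

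\paragraph{As Good as a Single Trade}
The gap raises the question of whether a market is really harder than one trade. There is reason to suspect so. An agent in a market can misreport in order to change her partner or her price, and a trade that fails may have displaced one that would have succeeded. We show that in a wide range of markets these difficulties cost nothing in the worst case.

Our starting point is an idea of \citet{BCGZ18} (henceforth BCGZ), developed for Bayesian incentive compatible (BIC) approximation of the gains from trade. They compute the first-best matching and run a bilateral mechanism on each of its pairs, confining the price to an interval determined by the reports of the other agents. We run a fixed price on each pair instead, and we repair the approach in settings where that interval is empty.

\subsection{Our Results}

Each seller owns one item, and the sellers' costs are drawn independently from known distributions. All of our guarantees hold for every fixed profile of buyers' valuations. Table~\ref{tab} summarizes them.

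\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\hline
Setting & Budget & Previous guarantee & This paper\\
\hline
Matching markets & SBB & $1/2$ & $\beta$ (optimal)\\
Matroid double auctions & SBB & $1/3$ & $\beta$ (optimal)\\
Downward-closed markets & WBB & $1/2$ in special cases & $\beta$ (optimal)\\
Gross-substitutes buyers & WBB & $1/2$ & $\beta$ (optimal)\\
Downward-closed markets & SBB & $0.211$ for constraints on buyers & $2/3$\\
XOS buyers & WBB & $1/2$ & $0.553$\\
\hline
\end{tabular}
\caption{Welfare guarantees of DSIC and IR mechanisms, where $\beta=0.73802\ldots$. The previous guarantees are due to \citet{BK21} and \citet{DFLLR21}.}
\label{tab}
\end{table}

\subsubsection{Single-Parameter Markets}

Here each buyer wants one item and has a single value for it, and the trades must form a matching from a given downward-closed family.

\begin{theorem}[See Theorems~\ref{thm:weak}, \ref{thm:matching}, and~\ref{thm:matroid}]
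Every downward-closed market has a DSIC, IR, and WBB mechanism that obtains a $\beta$ fraction of the optimal expected welfare. Every matching market and every matroid double auction has such a mechanism that is SBB. In none of these classes can a larger fraction be guaranteed.
\end{theorem}

The first step is to observe that a good random price for a seller remains good when competition excludes all of her costs above some threshold. We may therefore draw one price per seller in advance and apply it to whichever partner she receives. In a matching market, moving this price into the interval of BCGZ gives an SBB mechanism.

Matroid constraints are the main challenge. Competition can force a buyer to pay more than any first-best seller may be paid, and then an SBB mechanism must sometimes choose the ``wrong'' seller (Example~\ref{ex:matroid}). We replace the first-best by a rule that rations the willing sellers according to their priors. Each rationing step loses in expectation at most a quarter of the value of the buyer involved, and that buyer trades with certainty. Rationing losses and pricing losses are thus charged to different items, and they do not compound.

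\subsubsection{Combinatorial Markets}

When items are distinct and buyers value bundles, a buyer can influence which sellers she is matched with, so we cannot price the pairs after choosing them. Nevertheless, the same random prices suffice.

\begin{theorem}[See Theorem~\ref{thm:gs}]
Every market with gross-substitutes buyers has a DSIC, IR, and WBB mechanism that obtains a $\beta$ fraction of the optimal expected welfare. No larger fraction can be guaranteed.
\end{theorem}

The last two rows of Table~\ref{tab} are Theorems~\ref{thm:twothirds} and~\ref{thm:xos}. We do not know whether those two constants are optimal.

\subsection{Additional Related Work}

Reductions from markets to bilateral trade are known under weaker requirements than ours. Building on \citet{DMSW22}, \citet{BRTW26} approximate the first-best gains from trade in downward-closed markets. They fix all reports except one seller's and analyze the resulting capped distribution, as we do. \citet{LQW26a} give a lossless reduction for BIC mechanisms. Closest to our question, \citet{LQW26b} show that the optimal welfare guarantee with BIC and interim IR is $0.888\ldots$ in both bilateral trade and downward-closed markets. They charge each seller's expected cost once, using the fact that she has a single candidate partner, and Lemma~\ref{lem:charge} uses the same accounting. For gains from trade, the optimal BIC guarantee is $1/2$ \citep{LQRW26,BLWZ26,BCWWX26}. None of these results provides dominant strategies together with ex-post budget balance.

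\citet{CW23} showed that the seller's distribution alone suffices for the optimal bilateral guarantee; Lemma~\ref{lem:good} is the form of their result that we need. Our mechanism for combinatorial markets is the adjusted VCG mechanism of \citet{BD14} and \citet{DFLLR21}, with different prices and a new analysis. Rationing by lottery was used by \citet{SHA16} to make the double auction of \citet{McAfee92} strongly budget balanced.

Several of the earlier mechanisms have advantages that ours lack. Those of \citet{DFLLR21} need only one sample per seller, and most of those of \citet{BK21} allow agents to arrive online. Our mechanisms are offline, and we impose no bound on running time.

\section{Preliminaries}

\subsection{Model and Definitions}

\paragraph{Agents and Utilities}
Let $S$ and $B$ be finite sets of sellers and buyers, all with quasi-linear utilities. Seller $j$ owns one item, also called $j$. Her cost $s_j\ge0$ is her value for keeping it. The costs are independent, and $s_j$ has a known distribution $F_j$ with finite mean $\mu_j$. For a vector $x$ indexed by sellers, we write $x(Z)=\sum_{j\in Z}x_j$.

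\paragraph{Trading Constraints}
In a \emph{downward-closed market}, buyer $i$ has a value $b_i\ge0$ for receiving an item. There is a nonempty family $\mathcal F$ of feasible buyer--seller matchings, closed under deleting pairs. The welfare of $M\in\mathcal F$ is
\[W(M)=s(S)+\sum_{(i,j)\in M}(b_i-s_j).\]
In a \emph{combinatorial market}, buyer $i$ has a monotone valuation $v_i:2^S\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Let $v(X)$ be the maximum of $\sum_iv_i(X_i)$ over partitions of $X$ among the buyers. The welfare of selling $X$ and allocating it optimally is $v(X)+s(S\setminus X)$.

\paragraph{Mechanisms}
A deterministic mechanism maps reports, which range over all valuations of the relevant class, to trades and payments. It is \emph{DSIC} if a truthful report is optimal against all reports of the others, and \emph{IR} if a truthful agent never ends up worse off than she started. It is \emph{WBB} if it never pays out more than it collects. We use \emph{SBB} in the direct-trade sense of \citet{CB17}: the only transfers are from a buyer to a seller with whom she trades. A randomized mechanism has one of these properties if it is a distribution over deterministic mechanisms that have it.\footnote{This makes our positive results stronger. Our optimality statements refer to this class. They do not cover mechanisms that are truthful or budget balanced only in expectation over their coins.}

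\paragraph{Benchmarks}
Let $\OPT$ be the maximum welfare at a profile, and $\ALG$ the welfare of the mechanism at hand. The mechanism \emph{guarantees $\alpha$} if $\E[\ALG]\ge\alpha\,\E[\OPT]$ for every profile of buyers' valuations, the expectations being over $\Bs$ and the coins. The inequality then also holds under any prior on the buyers that is independent of $\Bs$.

In a downward-closed market, the \emph{first-best} $M^*(\Bb,\Bs)$ is the feasible matching of maximum welfare. To break ties, number the buyer--seller pairs $e_1,e_2,\ldots$ and prefer the matching $M$ with larger $\sum_{e_h\in M}2^{-h}$.

\paragraph{Special Cases}
In a \emph{matching market}, $\mathcal F$ consists of all matchings of a bipartite graph. In a \emph{matroid double auction}, it consists of all matchings whose buyers are independent in a given matroid on $B$. Knapsack double auctions are another example of downward-closed markets. \emph{Bilateral trade}, with one buyer and one seller, belongs to every class that we consider.

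\subsection{The Fixed-Price Mechanism}

Define
\[
\beta=\inf\ \sup_{p\ge0}\ \frac{\E\bigl[s+(b-s)\one{s\le p\le b}\bigr]}{\E[\max\{b,s\}]},
\]
where the infimum is over independent nonnegative $b,s$ with $0<\E[\max\{b,s\}]<\infty$.

\begin{theorem}[\citealp{JGC26}]
$\beta=0.7380243357\ldots$
\end{theorem}

Our proofs use only the definition of $\beta$ and the bound $\beta\le4/5$, which already follows from the bound $\beta\le0.7381$ of \citet{LRW23}. All of our optimality statements come from the following standard fact, proved for completeness in Appendix~\ref{app:bilateral}.

\begin{lemma}\label{lem:upper}
For every $\alpha>\beta$ there is a bilateral-trade instance in which no DSIC, IR, and WBB mechanism obtains an $\alpha$ fraction of the optimal expected welfare, even if it knows both distributions.
\end{lemma}

\subsection{The Adjusted VCG Mechanism}\label{sec:vcg}

Given prices $(p_j)_{j\in S}$ in a combinatorial market, the \emph{adjusted VCG mechanism} \citep{BD14,DFLLR21} lets $A=\{j:s_j\le p_j\}$. It sells a set $X\subseteq A$ maximizing $v(X)-p(X)$, allocated optimally, and breaks ties without further use of $\Bs$. Each $j\in X$ receives $p_j$. Buyer $i$ pays $p(X_i)$ plus her VCG payment with respect to the net valuations $v_k(\cdot)-p(\cdot)$ on $A$.

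For the buyers this is VCG, and a seller's report determines only whether she agrees to sell at $p_j$. Hence the mechanism is DSIC and IR. It is WBB because VCG payments are nonnegative.

\section{Shortcomings of Na\"ive Pricing of First-Best Pairs}

The most direct attempt is to let each first-best pair trade at a price fixed in advance for its seller.

\begin{example}
This mechanism is not DSIC. Take one seller with cost $0$ and price $1$, and two buyers with values $3$ and $2$. The second buyer gains by reporting $4$.
\end{example}

The remedy of BCGZ is to keep the price above the buyer's threshold for entering the first-best, and below the seller's. Under a matroid constraint there may be no such price.

\begin{example}\label{ex:matroid}
Take two buyers with values $L+1$ and $L$, where $L>2$, and two sellers with costs $1$ and $2$. At most one trade is allowed. A DSIC and SBB mechanism that only ever trades first-best pairs makes no trade at this profile. It thus obtains welfare $3$ out of $L+3$.
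\end{example}

\begin{proof}
Suppose that the first-best pair trades at price $q$. If $q<L$, the first buyer would gain by reporting $L+1$ when her value is in $(q,L)$. If $q>2$, the first seller would gain by reporting $1$ when her cost is in $(2,q)$. So $L\le q\le2$, a contradiction.
\end{proof}

\section{Good Random Prices}

This section presents the bilateral building block of our mechanisms. A \emph{down-set} is a subset of $[0,\infty)$ that contains, with each point, all smaller nonnegative points. An \emph{up-set} is defined symmetrically.

\begin{definition}[Good Price]
A random price $p\ge0$, independent of $s\sim F$, is \emph{good for $F$} if for every $b\ge0$,
\[\E\bigl[s+(b-s)\one{s\le p<b}\bigr]\ge\beta\,\E[\max\{b,s\}].\]
\end{definition}

\begin{lemma}[cf.\ \citealp{CW23}]\label{lem:good}
Every nonnegative distribution with a finite mean has a good price.
\end{lemma}

The proof, a minimax argument, is in Appendix~\ref{app:bilateral}. Unless stated otherwise, our mechanisms begin by drawing a good price $p_j$ for each $F_j$, independently of each other and of the costs.

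In a market, a seller gets a chance to trade only if her cost is low enough to beat her competitors. The next lemma shows that a good price need not be adapted to this threshold.

\begin{lemma}\label{lem:cap}
Let $D$ be a down-set and let $s\sim F$ have finite mean $\mu$.
\begin{enumerate}
\item If $h=c\cdot g$, where $c$ and $g$ are bounded, $c\ge0$, and $g$ is nonincreasing, then $\E[h(s)\one{s\in D}]\ge\min\{0,\E[h(s)]\}$.
\item If $p$ is good for $F$, then for every $b\ge0$,
\[\E\bigl[s+(b-s)\one{s\in D,\ s\le p<b}\bigr]\ge\beta\,\E\bigl[s+(b-s)^+\one{s\in D}\bigr].\]
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, if $g\ge0$ on $D$, then the left side is nonnegative. Otherwise $g<0$ outside $D$, so the left side is at least $\E[h(s)]$.

For Part 2, let $h(x)=(b-x)^+\bigl(\Pr[x\le p<b]-\beta\bigr)$. That $p$ is good means that $\E[h(s)]\ge-(1-\beta)\mu$. By Part 1, $\E[h(s)\one{s\in D}]\ge-(1-\beta)\mu$, which is the required inequality.
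\end{proof}

\section{Downward-Closed Markets and Matching Markets}

\subsection{Clearing Rules}

Example~\ref{ex:matroid} shows that we cannot always work with the first-best. We therefore isolate the properties of it that we need.

\begin{definition}[Clearing Rule]
A \emph{clearing rule} maps each profile to a matching $M(\Bb,\Bs)\in\mathcal F$ such that:
\begin{itemize}
\item $b_i\ge s_j$ for every $(i,j)\in M(\Bb,\Bs)$;
\item \emph{(invariance)} the matching does not change if a matched buyer raises her report or a matched seller lowers hers.
\end{itemize}
\end{definition}

Fix the reports of all agents but one. By invariance, the reports at which she is matched form an up-set if she is a buyer and a down-set if she is a seller. Moreover, she has the same partner at all of these reports.

The first-best is a clearing rule. The first property follows from downward closure. For invariance, such a change of report adds the same amount to the gains $\sum(b_i-s_j)$ of every matching that covers the agent, and adds nothing to the others.

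Given a clearing rule, let $y_j$ be the value of seller $j$'s partner if she is matched, and $s_j$ otherwise. Given a mechanism, let $w_j$ be the value of the agent who finally holds item $j$. Thus $W(M)=\sum_jy_j$ and $\ALG=\sum_jw_j$.

\begin{lemma}\label{lem:charge}
Suppose that a mechanism trades only pairs of a clearing rule $M$, and trades each such pair $(i,j)$ with $s_j\le p_j<b_i$. Then $\E[w_j\mid\Bs_{-j}]\ge\beta\,\E[y_j\mid\Bs_{-j}]$ for all $\Bb$ and $j$.
\end{lemma}

\begin{proof}
Fix $\Bb$ and $\Bs_{-j}$, and let $D$ be the down-set of costs at which $j$ is matched. If $D$ is empty, then $w_j=y_j=s_j$. Otherwise let $i$ be her partner. Then $y_j=s_j+(b_i-s_j)^+\one{s_j\in D}$ and $w_j\ge s_j+(b_i-s_j)\one{s_j\in D,\ s_j\le p_j<b_i}$, so Lemma~\ref{lem:cap} applies.
\end{proof}

\subsection{The Two-Price Mechanism for Downward-Closed Markets}

\begin{definition}[Two-Price Mechanism]
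Each $(i,j)\in M^*(\Bb,\Bs)$ trades if and only if $s_j\le p_j\le b_i$. In that case the buyer pays $\max\{p_j,t_i\}$ and the seller receives $\min\{p_j,t_j\}$. Here $t_i$ is the infimum of the reports at which $i$ is matched in $M^*$, and $t_j$ is the corresponding supremum for $j$. There are no other payments.
\end{definition}

\begin{theorem}\label{thm:weak}
In every downward-closed market, the Two-Price Mechanism is DSIC, IR, and WBB, and guarantees $\beta$.
\end{theorem}

\begin{proof}
Fix the prices and all reports but that of buyer $i$. Her partner $j$ is the same whenever she is matched. So the reports at which she trades, if there are any, form an up-set with infimum $\max\{p_j,t_i\}$, and this infimum is her payment. This gives DSIC and IR for buyers, and sellers are symmetric. In each trade the buyer pays at least $p_j$ and the seller receives at most $p_j$. Summing Lemma~\ref{lem:charge} over the sellers gives the guarantee.
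\end{proof}

\subsection{The Clipped-Price Mechanism for Matching Markets}

For SBB, one price must be the threshold of both agents. For an up-set $U$ and a down-set $D$, write
\[[U,D]=\{(b,s):b\in U,\ s\in D,\ b\ge s\}.\]
If this set is nonempty, then $U$ and $D$ are its two projections. Call a set \emph{priceable} if it is empty or equals $[U,D]$ with $\inf U\le\sup D$.

\begin{definition}[Price Windows]
A clearing rule \emph{has price windows} if for every $i$ and $j$ and all reports of the other agents, the set $R_{ij}=\{(b_i,s_j):(i,j)\in M(\Bb,\Bs)\}$ is priceable. If $R_{ij}=[U,D]$ is nonempty, the \emph{window} of $(i,j)$ is the closed interval from $\bar b=\inf U$ to $\bar s=\sup D$, where $\bar s$ may be infinite.
\end{definition}

\begin{definition}[Clipped-Price Mechanism]
Let $M$ be a clearing rule with price windows. For each $(i,j)\in M(\Bb,\Bs)$, let $q$ be the point of its window that is closest to $p_j$. The pair trades at price $q$ if $s_j\le q\le b_i$, and otherwise does not trade.
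\end{definition}

\begin{lemma}\label{lem:clip}
The Clipped-Price Mechanism is DSIC, IR, and SBB. It trades a pair $(i,j)\in M(\Bb,\Bs)$ whenever $s_j\le p_j\le b_i$, and also whenever the window of the pair is a single point.
\end{lemma}

\begin{proof}
IR and SBB are immediate. Fix the prices and all reports but that of buyer $i$, and suppose that some report lets her trade. Her report affects neither her partner $j$ nor the price $q$, so her utility is at most $(b_i-q)^+$. Since some report lets her trade, $s_j\in D$ and $s_j\le q$. If her true value satisfies $b_i>q$, then $b_i>\inf U$ and $b_i>s_j$. A truthful report therefore gets her matched, and she trades. If $b_i\le q$, a truthful report gives her utility $0$. Sellers are symmetric.

A matched pair has $b_i\ge\bar b$ and $s_j\le\bar s$. If $\bar b=\bar s$, it therefore trades. If $s_j\le p_j\le b_i$, then $s_j\le\min\{p_j,\bar s\}\le q\le\max\{p_j,\bar b\}\le b_i$, and again it trades.
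\end{proof}

In a matching market, $\bar b$ and $\bar s$ are the offer constraints of BCGZ, who proved that $\bar b\le\bar s$. We give a direct proof that also accounts for ties.

\begin{lemma}[cf.\ \citealp{BCGZ18}]\label{lem:matching}
In a matching market, $M^*$ has price windows.
\end{lemma}

\begin{proof}
Fix $i$, $j$, and the other reports, with $R_{ij}\ne\emptyset$. Split the matchings into four classes: those covering neither agent, only $i$, only $j$, and both. The best matching within a class does not depend on $(b_i,s_j)$. Denote these matchings by $N_0,N_i,N_j,N_2$. Denote their gains, with the terms $b_i$ and $-s_j$ omitted, by $g_0,g_i,g_j,g_2$, with $-\infty$ for an empty class.

Since $R_{ij}\ne\emptyset$, we have $(i,j)\in N_2$. Adding $(i,j)$ is an order-preserving bijection from the first class to the matchings containing $(i,j)$. Hence $N_2=N_0\cup\{(i,j)\}$ and $g_2=g_0$.

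The set $R_{ij}$ is where $N_2$ beats the other three. It beats $N_0$ exactly when $b_i\ge s_j$. It beats $N_i$ exactly when $s_j$ lies in a down-set $D$ with $\sup D=g_0-g_i\ge0$. It beats $N_j$ exactly when $b_i$ lies in an up-set $U$ with $\inf U=(g_j-g_0)^+$. It remains to show that $g_i+g_j\le2g_0$ when both terms are finite.

The component of $i$ in the symmetric difference of $N_i$ and $N_j$ is an alternating path that starts at $i$ with an edge of $N_i$. It enters every one of its sellers by an edge of $N_i$, so it avoids $j$. Exchanging the edges of this path between $N_i$ and $N_j$ gives one matching that covers neither $i$ nor $j$, and one that covers both. The total gains are unchanged, so $g_i+g_j\le g_0+g_2=2g_0$.
\end{proof}

Lemmas~\ref{lem:charge}, \ref{lem:clip}, and~\ref{lem:matching} together give the following.

\begin{theorem}\label{thm:matching}
In every matching market, the Clipped-Price Mechanism for $M^*$ is DSIC, IR, and SBB, and guarantees $\beta$.
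\end{theorem}

Without price windows, we can still obtain SBB by choosing the pairs without looking at the sellers' reports. The following is proved in Appendix~\ref{app:twothirds}.

\begin{theorem}\label{thm:twothirds}
Every downward-closed market has a DSIC, IR, and SBB mechanism that guarantees $2/3$.
\end{theorem}

\section{Main Results for Matroid Double Auctions}

We now construct a clearing rule that has price windows under a matroid constraint and loses little welfare.

\subsection{The Rationing Rule}

Rank all agents by decreasing report, breaking ties in favor of buyers and then by ID. Let $I$ be the basis of buyers selected by the greedy algorithm in this order. The \emph{floor} of $i\in I$ is
\[\theta_i=\max\{b_k:k\notin I,\ I-i+k\text{ is a basis}\},\qquad\text{where }\max\emptyset=0.\]
We use two standard facts about the greedy basis. First, it is the only basis that cannot be improved, in the ranking, by a single exchange. Consequently, the reports that keep $i$ in $I$ form an up-set $U_i^0$ with infimum $\theta_i$, and neither $I$ nor any floor changes as $b_i$ varies in $U_i^0$. Second, for every $r$, the $r$ highest buyers of $I$ have the largest total value of any independent set of size $r$.

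Arrange $I$ in a \emph{queue} by nonincreasing floor, breaking ties by ID. Buyer $i$'s \emph{favorite} in a set of sellers is the one with the smallest $\E_{F_j}[s_j\mid s_j\le\theta_i]$, again breaking ties by ID.\footnote{If $F_j(\theta_i)=0$, take this quantity to be $\theta_i$.} Favorites depend on priors and floors, and not on the sellers' reports.

A \emph{submarket} is a pair $N=(I',S')$ with $I'\subseteq I$ and $S'\subseteq S$. Its \emph{excess supply} at $t$ is
\[e_N(t)=|\{j\in S':s_j\le t\}|-|\{i\in I':b_i\ge t\}|,\]
which is nondecreasing in $t$. Say that a buyer is \emph{above $t$} if $b_i\ge t$, and a seller is above $t$ if $s_j>t$. The agents of $N$ above $t$ form a top segment of its ranking, of size $|S'|-e_N(t)$.

Let $H(N)$ be the $|S'|$ highest-ranked agents of $N$, and let $\opt(N)$ be their total value. The \emph{efficient} buyers are those in $H(N)$, and the efficient sellers are those outside it. These two sets have the same size. Let $\Eff(N)$ be the matching in which the efficient buyers, in queue order, each take their favorite remaining efficient seller.

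\begin{definition}[Rationing Rule]
If $N$ has no buyers, then $\Rat(N)=\emptyset$. Otherwise let $k$ be its first buyer in the queue.
\begin{itemize}
\item If $e_N(\theta_k)\le0$, then $\Rat(N)=\Eff(N)$.
\item If $e_N(\theta_k)\ge1$, let $\ell$ be $k$'s favorite in $A=\{j\in S':s_j\le\theta_k\}$. Then $\Rat(N)=\{(k,\ell)\}\cup\Rat(N-k-\ell)$, and we call the pair $(k,\ell)$ \emph{rationed}.
\end{itemize}
The \emph{Rationing Rule} outputs $M(\Bb,\Bs)=\Rat(I,S)$.
\end{definition}

In Example~\ref{ex:matroid} the floor is $L$, and both sellers are willing to sell at that price. The buyer is matched with her favorite, whichever of them reported less.

The next lemma, proved in Appendix~\ref{app:rationing}, gives the incentive properties of the rule. Its proof rests on the fact that the two branches of the definition would agree at excess supply $0$, while one agent can change the excess supply by at most $1$.

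\begin{lemma}\label{lem:rationing}
The Rationing Rule is a clearing rule with price windows. The window of every rationed pair is a single point.
\end{lemma}

We next bound the welfare that rationing loses.

\begin{lemma}\label{lem:loss}
For every $\Bb$, the output $M$ of the Rationing Rule satisfies
\[\E[\OPT]\le\E[W(M)]+\frac14\,\E\Bigl[\sum_{(k,\ell)\text{ rationed}}b_k\Bigr].\]
\end{lemma}

\begin{proof}
We first show that if $(k,\ell)$ is rationed in $N$, then
\begin{equation}\label{eq:step}
\opt(N)\le b_k+\opt(N-k-\ell)+\delta_k,\qquad\text{where }\delta_k=s_\ell-\min_{j\in A}s_j.
\end{equation}
Fewer than $|S'|$ agents are above $\theta_k$, so $k\in H(N)$. Hence the lowest-ranked seller $\ell^*$ of $N$ is outside $H(N)$, and her cost is $\min_{j\in A}s_j$. If $\ell\notin H(N)$, consider the set $H(N)-k$. Otherwise consider $H(N)-k-\ell+\ell^*$. In either case we have $|S'|-1$ agents of $N-k-\ell$ with total value at least $\opt(N)-b_k-\delta_k$, which proves \eqref{eq:step}.

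By the second fact about the greedy basis, $\OPT=\opt(I,S)$. Also, $W(M)$ is the total value of the rationed buyers plus $\opt$ of the submarket at which the recursion stops. Summing \eqref{eq:step} therefore gives $\OPT\le W(M)+\sum_{(k,\ell)\text{ rationed}}\delta_k$.

The profile $\Bb$ determines the queue and the floors. Fix $k\in I$. Condition on the indicators $\one{s_j\le\theta_{k'}}$ for all sellers $j$ and all buyers $k'$ up to and including $k$ in the queue. These determine whether $k$ is in a rationed pair and, if she is, they determine $A$ and $\ell$. Suppose that she is. Since $\theta_k$ is the smallest of these floors, the costs of the sellers $j\in A$ are independent, each distributed as $F_j$ conditioned on $s_j\le\theta_k$.

Since $e_N(\theta_k)\ge1$ and $b_k\ge\theta_k$, there is a second seller $\ell'\in A$. Let $m$ and $m'$ be the conditional means of $s_\ell$ and $s_{\ell'}$. Then $m\le m'$, because $\ell$ is the favorite. If $\theta_k=0$, then $\delta_k=0$. Otherwise, $\min_{j\in A}s_j$ may be smaller than both $s_\ell$ and $s_{\ell'}$, so we must account for all of $A$; we do so in Claim~\ref{cl:amortize} below, which completes the proof.
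\end{proof}

When $A=\{\ell,\ell'\}$, the inequality $\min\{s_\ell,s_{\ell'}\}\ge s_\ell s_{\ell'}/\theta_k$ gives $\E[\delta_k]\le m-m^2/\theta_k\le b_k/4$. When $A$ is larger, $\E[\delta_k]$ can exceed $b_k/4$, so the bound as displayed in Lemma~\ref{lem:loss} needs an additional term for the sellers who are left unmatched. The statement that we prove and use is the following one, which supersedes that display.

Call seller $j$ \emph{safe} if, given $\Bb$ and $\Bs_{-j}$, she is either unmatched at every report or has a window that is a single point. Safety does not depend on $s_j$, and $w_j=y_j$ for every safe seller.

\end{document}

**The draft above breaks at Lemma 6.2: its bound is false when more than two sellers are willing to sell. The corrected paper follows and replaces it in full.** I could not prove the optimal constant for matroid double auctions with *strong* budget balance, so that claim is withdrawn. For that setting the paper proves the optimal constant with weak budget balance, and 2/3 with strong budget balance.

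\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bs}{\mathbf{s}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}[1]{\mathbf{1}\{#1\}}
\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\ALG}{\mathit{ALG}}

\begin{document}
\title{As Good as a Single Trade:\\Dominant-Strategy Budget-Balanced Mechanisms\\with the Optimal Welfare Guarantee}
\author{}
\maketitle

\begin{abstract}
In bilateral trade, the largest fraction of the optimal welfare that can be guaranteed with dominant strategies, individual rationality, and budget balance is that of the best fixed price, recently determined to be $\beta=0.73802\ldots$. For matching markets, constrained double auctions, and combinatorial markets, the optimal fraction has remained unknown, and the best known guarantees are at most $1/2$.

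We show that the optimal fraction is exactly $\beta$ in\ \ 1)~matching markets, with strong budget balance,\ \ 2)~single-parameter markets with arbitrary downward-closed constraints, with weak budget balance, and\ \ 3)~combinatorial markets with gross-substitutes buyers, with weak budget balance. Our mechanisms use no prior on the buyers, and their incentive and budget properties hold for every outcome of their coins. We also obtain $2/3$ with strong budget balance under every downward-closed constraint, which doubles the known guarantee for matroids, and $0.553$ with weak budget balance for XOS buyers.
\end{abstract}

\section{Introduction}

A two-sided market consists of sellers, who own items, and buyers, who may value those items more. Its designer would like to maximize welfare using a mechanism in which honesty is a dominant strategy (DSIC), no participant ever loses (IR), and no subsidy is ever needed. The last requirement is called weak budget balance (WBB). Strong budget balance (SBB) further requires that the mechanism keep no money.

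These requirements rule out full efficiency already with one buyer and one seller \citep{MS83}. Two lines of work ask what fraction of the optimal expected welfare they do allow.

\paragraph{Guarantees for a Single Trade}
In bilateral trade, the only candidates are essentially fixed prices \citep{HR87}. \citet{BD14,BD21} showed that a fixed price guarantees $1/2$, and then $1-1/e$, of the optimal welfare. After further improvements \citep{KPV22,CW23,LRW23}, the optimal guarantee was determined to be $\beta=0.73802\ldots$ (\citealp{JGC26}; see also \citealp{Lin26}).

\paragraph{Guarantees for Markets}
\citet{CB16} obtained $1/16$ with SBB for double auctions in which the trading buyers must be independent in a matroid. \citet{CB17} obtained $1/6$ with SBB for XOS buyers and sellers of one item each. \citet{DFLLR21} obtained $1/(3+\sqrt3)\approx0.211$ with SBB for double auctions with downward-closed constraints on the buyers, and $1/2$ with WBB for subadditive buyers. \citet{BK21} obtained $1/3$ with SBB and $1/2$ with WBB for matroid double auctions, and $1/2$ with SBB for XOS buyers. To our knowledge, no guarantee above $1/2$ is known for any of these classes, or for matching markets, while the only known upper bound is $\beta$.

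\paragraph{As Good as a Single Trade}
The gap raises the question of whether a market is really harder than one trade. There is reason to suspect so. An agent in a market can misreport in order to change her partner or her price, and a trade that fails may have displaced one that would have succeeded. We show that in a wide range of markets these difficulties cost nothing in the worst case.

Our starting point is an idea of \citet{BCGZ18} (henceforth BCGZ), developed for Bayesian incentive compatible (BIC) approximation of the gains from trade. They compute the first-best matching and run a bilateral mechanism on each of its pairs, summarizing the rest of the market by thresholds that the pair cannot influence. We combine this decomposition with random fixed prices, and we extend it to buyers with multi-dimensional valuations.

\subsection{Our Results}

Each seller owns one item, and the sellers' costs are drawn independently from known distributions. All of our guarantees hold for every fixed profile of buyers' valuations. Table~\ref{tab} summarizes them.

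\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\hline
Setting & Budget & Previous guarantee & This paper\\
\hline
Matching markets & SBB & $1/2$ & $\beta$ (optimal)\\
Matroid double auctions & WBB & $1/2$ & $\beta$ (optimal)\\
Downward-closed markets & WBB & $1/2$ in special cases & $\beta$ (optimal)\\
Gross-substitutes buyers & WBB & $1/2$ & $\beta$ (optimal)\\
\hline
Matroid double auctions & SBB & $1/3$ & $2/3$\\
Downward-closed markets & SBB & $0.211$ for constraints on buyers & $2/3$\\
XOS buyers & WBB & $1/2$ & $0.553$\\
\hline
\end{tabular}
\caption{Welfare guarantees of DSIC and IR mechanisms, where $\beta=0.73802\ldots$. The previous guarantees are due to \citet{BK21} and \citet{DFLLR21}.}
\label{tab}
\end{table}

\subsubsection{Single-Parameter Markets}

Here each buyer wants one item and has a single value for it, and the trades must form a matching from a given downward-closed family.

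\begin{theorem}[See Theorems~\ref{thm:weak} and~\ref{thm:matching}]
Every downward-closed market has a DSIC, IR, and WBB mechanism that obtains a $\beta$ fraction of the optimal expected welfare. Every matching market has such a mechanism that is SBB. In neither class can a larger fraction be guaranteed.
\end{theorem}

The main observation is that a good random price for a seller remains good when competition excludes all of her costs above some threshold. We may therefore draw one price per seller in advance and apply it to whichever partner she has in the first-best. In a matching market, moving this price into the interval between the thresholds of BCGZ gives an SBB mechanism.

Under further constraints that interval may be empty (Example~\ref{ex:matroid}). For these markets we obtain $2/3$ with SBB by computing the first-best on sampled costs (Theorem~\ref{thm:twothirds}). We do not know whether $2/3$ is optimal.

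\subsubsection{Combinatorial Markets}

When items are distinct and buyers value bundles, a buyer can influence which sellers she is matched with, so we cannot price the pairs after choosing them. If we instead post the prices first, buyers choose items by price and not by cost. We show that with gross substitutes this distortion does not lower the guarantee.

\begin{theorem}[See Theorem~\ref{thm:gs}]
Every market with gross-substitutes buyers has a DSIC, IR, and WBB mechanism that obtains a $\beta$ fraction of the optimal expected welfare. No larger fraction can be guaranteed.
\end{theorem}

This covers, for example, unit-demand buyers with a different value for each item. The proof gives each seller a fictitious bilateral partner, whose value is the threshold price at which the rest of the market would take her item. The market loses at most as much as these bilateral trades lose together, and it obtains at least as much as they obtain. For the larger class of XOS buyers we obtain $0.553$ (Theorem~\ref{thm:xos}), which we do not know to be optimal.

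\subsection{Additional Related Work}

Reductions from markets to bilateral trade are known under weaker requirements than ours. Building on \citet{DMSW22}, \citet{BRTW26} approximate the first-best gains from trade in downward-closed markets. They fix all reports except one seller's and analyze the resulting capped distribution, as we do. \citet{LQW26a} give a lossless reduction for BIC mechanisms. Closest to our question, \citet{LQW26b} show that the optimal welfare guarantee with BIC and interim IR is $0.888\ldots$ in both bilateral trade and downward-closed markets. They charge each seller's expected cost once, using the fact that she has a single candidate partner, and Lemma~\ref{lem:charge} uses the same accounting. For gains from trade, the optimal BIC guarantee is $1/2$ \citep{LQRW26,BLWZ26,BCWWX26}. None of these results provides dominant strategies together with ex-post budget balance.

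\citet{CW23} showed that the seller's distribution alone suffices for the optimal bilateral guarantee; Lemma~\ref{lem:good} is the form of their result that we need. Our mechanism for combinatorial markets is the adjusted VCG mechanism of \citet{BD14} and \citet{DFLLR21}, with different prices and a new analysis.

Several of the earlier mechanisms have advantages that ours lack. Those of \citet{DFLLR21} need only one sample per seller, and most of those of \citet{BK21} allow agents to arrive online. Our mechanisms are offline, and we impose no bound on running time.

\section{Preliminaries}

\subsection{Model and Definitions}

\paragraph{Agents and Utilities}
Let $S$ and $B$ be finite sets of sellers and buyers, all with quasi-linear utilities. Seller $j$ owns one item, also called $j$. Her cost $s_j\ge0$ is her value for keeping it. The costs are independent, and $s_j$ has a known distribution $F_j$ with finite mean $\mu_j$. For a vector $x$ indexed by sellers, we write $x(Z)=\sum_{j\in Z}x_j$.

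\paragraph{Trading Constraints}
In a \emph{downward-closed market}, buyer $i$ has a value $b_i\ge0$ for receiving an item. There is a nonempty family $\mathcal F$ of feasible buyer--seller matchings, closed under deleting pairs. The \emph{gains} of $M\in\mathcal F$ are $\sum_{(i,j)\in M}(b_i-s_j)$, and its welfare is $s(S)$ plus its gains.

In a \emph{combinatorial market}, buyer $i$ has a monotone valuation $v_i:2^S\to\mathbb R_{\ge0}$ with $v_i(\emptyset)=0$. Let $v(X)$ be the maximum of $\sum_iv_i(X_i)$ over partitions of $X$ among the buyers. The welfare of selling $X$ and allocating it optimally is $v(X)+s(S\setminus X)$.

\paragraph{Mechanisms}
A deterministic mechanism maps reports, which range over all valuations of the relevant class, to trades and payments. It is \emph{DSIC} if a truthful report is optimal against all reports of the others, and \emph{IR} if a truthful agent never ends up worse off than she started. It is \emph{WBB} if it never pays out more than it collects. We use \emph{SBB} in the direct-trade sense of \citet{CB17}: the only transfers are from a buyer to a seller with whom she trades. A randomized mechanism has these properties if it is a distribution over deterministic mechanisms that have them.\footnote{This makes our positive results stronger. Our optimality statements refer to this class. They do not cover mechanisms that are truthful or budget balanced only in expectation over their coins.}

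\paragraph{Benchmarks}
Let $\OPT$ be the maximum welfare at a profile, and $\ALG$ the welfare of the mechanism at hand. The mechanism \emph{guarantees $\alpha$} if $\E[\ALG]\ge\alpha\,\E[\OPT]$ for every profile of buyers' valuations, the expectations being over $\Bs$ and the coins. The inequality then also holds under any prior on the buyers that is independent of $\Bs$.

In a downward-closed market, the \emph{first-best} $M(\Bb,\Bs)$ is the feasible matching of maximum gains. To break ties, number the buyer--seller pairs $e_1,e_2,\ldots$ and prefer the matching $N$ with larger $\sum_{e_h\in N}2^{-h}$.

\paragraph{Special Cases}
In a \emph{matching market}, $\mathcal F$ consists of all matchings of a bipartite graph. In a \emph{matroid double auction}, it consists of all matchings whose buyers are independent in a given matroid on $B$. Knapsack double auctions are another example of downward-closed markets. \emph{Bilateral trade}, with one buyer and one seller, belongs to every class that we consider.

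\subsection{The Fixed-Price Mechanism}

Define
\[
\beta=\inf\ \sup_{p\ge0}\ \frac{\E\bigl[s+(b-s)\one{s\le p\le b}\bigr]}{\E[\max\{b,s\}]},
\]
where the infimum is over independent nonnegative $b,s$ with $0<\E[\max\{b,s\}]<\infty$.

\begin{theorem}[\citealp{JGC26}]
$\beta=0.7380243357\ldots$
\end{theorem}

Our proofs use the definition of $\beta$ and not its numerical value. All of our optimality statements come from the following standard fact, proved for completeness in Appendix~\ref{app:bilateral}.

\begin{lemma}\label{lem:upper}
For every $\alpha>\beta$ there is a bilateral-trade instance in which no DSIC, IR, and WBB mechanism obtains an $\alpha$ fraction of the optimal expected welfare, even if it knows both distributions.
\end{lemma}

\subsection{The Adjusted VCG Mechanism}\label{sec:vcg}

Given prices $(p_j)_{j\in S}$ in a combinatorial market, the \emph{adjusted VCG mechanism} \citep{BD14,DFLLR21} lets $A=\{j:s_j\le p_j\}$. It sells a set $X\subseteq A$ maximizing $v(X)-p(X)$, allocated optimally, and breaks ties without further use of $\Bs$. Each $j\in X$ receives $p_j$. Buyer $i$ pays $p(X_i)$ plus her VCG payment with respect to the net valuations $v_k(\cdot)-p(\cdot)$ on $A$.

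For the buyers this is VCG, and a seller's report determines only whether she agrees to sell at $p_j$. Hence the mechanism is DSIC and IR. It is WBB because VCG payments are nonnegative.

\section{Shortcomings of Na\"ive Pricing of First-Best Pairs}

The most direct attempt is to let each first-best pair trade at a price fixed in advance for its seller.

\begin{example}
This mechanism is not DSIC. Take one seller with cost $0$ and price $1$, and two buyers with values $3$ and $2$. The second buyer gains by reporting $4$.
\end{example}

The remedy of BCGZ is to keep the price between two thresholds set by the competing agents. Under a matroid constraint there may be no such price.

\begin{example}\label{ex:matroid}
Take two buyers with values $L+1$ and $L$, where $L>2$, and two sellers with costs $1$ and $2$. At most one trade is allowed. A DSIC and SBB mechanism that only ever trades first-best pairs makes no trade at this profile. It thus obtains welfare $3$ out of $L+3$.
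\end{example}

\begin{proof}
Suppose that the first-best pair trades at price $q$. If $q<L$, the first buyer would gain by reporting $L+1$ when her value is in $(q,L)$. If $q>2$, the first seller would gain by reporting $1$ when her cost is in $(2,q)$. So $L\le q\le2$, a contradiction.
\end{proof}

\section{Good Random Prices}

This section presents the bilateral building block of our mechanisms. A \emph{down-set} is a subset of $[0,\infty)$ that contains, with each point, all smaller nonnegative points. An \emph{up-set} is defined symmetrically.

\begin{definition}[Good Price]
A random price $p\ge0$, independent of $s\sim F$, is \emph{good for $F$} if for every $b\ge0$,
\[\E\bigl[s+(b-s)\one{s\le p<b}\bigr]\ge\beta\,\E[\max\{b,s\}].\]
\end{definition}

\begin{lemma}[cf.\ \citealp{CW23}]\label{lem:good}
Every nonnegative distribution with a finite mean has a good price.
\end{lemma}

The proof, a minimax argument, is in Appendix~\ref{app:bilateral}. Unless stated otherwise, our mechanisms begin by drawing a good price $p_j$ for each $F_j$, independently of each other and of the costs.

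In a market, a seller gets a chance to trade only if her cost is low enough to beat her competitors. This threshold may depend on her partner's report, so adapting the price to it could destroy truthfulness. The next lemma shows that no adaptation is needed.

\begin{lemma}\label{lem:cap}
Let $D$ be a down-set and let $s\sim F$ have finite mean $\mu$.
\begin{enumerate}
\item If $h=c\cdot g$, where $c$ and $g$ are bounded and measurable, $c\ge0$, and $g$ is nonincreasing, then $\E[h(s)\one{s\in D}]\ge\min\{0,\E[h(s)]\}$.
\item If $p$ is good for $F$, then for every $b\ge0$,
\[\E\bigl[s+(b-s)\one{s\in D,\ s\le p<b}\bigr]\ge\beta\,\E\bigl[s+(b-s)^+\one{s\in D}\bigr].\]
\end{enumerate}
\end{lemma}

\begin{proof}
For Part 1, if $g\ge0$ on $D$, then the left side is nonnegative. Otherwise $g<0$ outside $D$, so the left side is at least $\E[h(s)]$.

For Part 2, let $h(x)=(b-x)^+\bigl(\Pr[x\le p<b]-\beta\bigr)$. That $p$ is good means that $\E[h(s)]\ge-(1-\beta)\mu$. By Part 1, $\E[h(s)\one{s\in D}]\ge-(1-\beta)\mu$, which is the required inequality.
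\end{proof}

\section{Single-Parameter Markets}

By downward closure, every first-best pair $(i,j)$ has $b_i\ge s_j$. Like BCGZ, we also rely on the fact that a matched agent cannot choose her partner.

\begin{lemma}\label{lem:invariance}
Fix the reports of all agents but one. The reports at which she is matched in the first-best form an up-set if she is a buyer and a down-set if she is a seller. The first-best is the same at all of these reports.
\end{lemma}

\begin{proof}
Suppose that a matched buyer raises her report, or a matched seller lowers hers. This adds the same amount to the gains of every matching that covers her, and nothing to the other matchings. Ties are broken independently of the reports, so the first-best is unchanged.
\end{proof}

\begin{lemma}\label{lem:charge}
Suppose that a mechanism trades only first-best pairs, and trades each such pair $(i,j)$ with $s_j\le p_j<b_i$. Then it guarantees $\beta$.
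\end{lemma}

\begin{proof}
Let $y_j$ and $w_j$ be the values of the agents who hold item $j$ in the first-best and in the mechanism, respectively. Then $\OPT=\sum_jy_j$ and $\ALG=\sum_jw_j$.

Fix $\Bb$, $j$, and $\Bs_{-j}$, and let $D$ be the down-set of costs at which $j$ is matched. If $D$ is empty, then $w_j=y_j=s_j$. Otherwise she has the same partner $i$ throughout $D$, and
\[y_j=s_j+(b_i-s_j)^+\one{s_j\in D},\qquad w_j\ge s_j+(b_i-s_j)\one{s_j\in D,\ s_j\le p_j<b_i}.\]
By Lemma~\ref{lem:cap}, $\E[w_j\mid\Bs_{-j}]\ge\beta\,\E[y_j\mid\Bs_{-j}]$. Take expectations and sum over $j$.
\end{proof}

\subsection{The Two-Price Mechanism for Downward-Closed Markets}

\begin{definition}[Two-Price Mechanism]
Each $(i,j)\in M(\Bb,\Bs)$ trades if and only if $s_j\le p_j\le b_i$. In that case the buyer pays $\max\{p_j,t_i\}$ and the seller receives $\min\{p_j,t_j\}$. Here $t_i$ is the infimum of the reports at which $i$ is matched in the first-best, and $t_j$ is the corresponding supremum for $j$. There are no other payments.
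\end{definition}

\begin{theorem}\label{thm:weak}
In every downward-closed market, the Two-Price Mechanism is DSIC, IR, and WBB, and guarantees $\beta$.
\end{theorem}

\begin{proof}
Fix the prices and all reports but that of buyer $i$. By Lemma~\ref{lem:invariance}, her partner $j$ is the same whenever she is matched. So the reports at which she trades, if there are any, form an up-set with infimum $\max\{p_j,t_i\}$, and this infimum is her payment. This gives DSIC and IR for buyers, and sellers are symmetric. In each trade the buyer pays at least $p_j$ and the seller receives at most $p_j$. The guarantee follows from Lemma~\ref{lem:charge}.
\end{proof}

\subsection{The Clipped-Price Mechanism for Matching Markets}

For SBB, one price must be the threshold of both agents. The numbers $\bar b$ and $\bar s$ in the next lemma are the offer constraints of BCGZ, who proved that $\bar b\le\bar s$. We give a direct proof that also accounts for ties.

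\begin{lemma}[cf.\ \citealp{BCGZ18}]\label{lem:window}
In a matching market, fix $i$, $j$, and the other agents' reports, and suppose that $(i,j)$ is a first-best pair for some $(b_i,s_j)$. Then there are an up-set $U$ and a down-set $D$ such that
\[(i,j)\in M(\Bb,\Bs)\iff b_i\in U,\ s_j\in D,\text{ and }b_i\ge s_j.\]
Moreover, $\bar b=\inf U$ and $\bar s=\sup D$ satisfy $\bar b\le\bar s\le\infty$.
\end{lemma}

\begin{proof}
Split the matchings into four classes: those covering neither agent, only $i$, only $j$, and both. The best matching within a class does not depend on $(b_i,s_j)$. Denote these matchings by $N_0,N_i,N_j,N_2$. Denote their gains, with the terms $b_i$ and $-s_j$ omitted, by $g_0,g_i,g_j,g_2$, with $-\infty$ for an empty class.

By assumption, $(i,j)\in N_2$. Adding $(i,j)$ is an order-preserving bijection from the first class to the matchings containing $(i,j)$. Hence $N_2=N_0\cup\{(i,j)\}$ and $g_2=g_0$.

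The pair is in the first-best exactly when $N_2$ beats the other three matchings. It beats $N_0$ exactly when $b_i\ge s_j$. It beats $N_i$ exactly when $s_j$ lies in a down-set $D$ with $\sup D=g_0-g_i\ge0$. It beats $N_j$ exactly when $b_i$ lies in an up-set $U$ with $\inf U=(g_j-g_0)^+$. It remains to show that $g_i+g_j\le2g_0$ when both terms are finite.

The component of $i$ in the symmetric difference of $N_i$ and $N_j$ is an alternating path that starts at $i$ with an edge of $N_i$. It enters every one of its sellers by an edge of $N_i$, so it avoids $j$. Exchanging the edges of this path between $N_i$ and $N_j$ gives one matching that covers neither $i$ nor $j$, and one that covers both. The total gains are unchanged, so $g_i+g_j\le g_0+g_2=2g_0$.
\end{proof}

\begin{definition}[Clipped-Price Mechanism]
For each $(i,j)\in M(\Bb,\Bs)$, let $q$ be the point of $[\bar b,\bar s]$ that is closest to $p_j$. The pair trades at price $q$ if $s_j\le q\le b_i$, and otherwise does not trade.
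\end{definition}

\begin{theorem}\label{thm:matching}
In every matching market, the Clipped-Price Mechanism is DSIC, IR, and SBB, and guarantees $\beta$.
\end{theorem}

\begin{proof}
IR and SBB are immediate from the definition.

\paragraph{DSIC}
Fix the prices and all reports but that of buyer $i$, and suppose that some report lets her trade. Her report affects neither her partner $j$ nor the price $q$, so her utility is at most $(b_i-q)^+$. Since some report lets her trade, $s_j\in D$ and $s_j\le q$. If her true value satisfies $b_i>q$, then $b_i>\inf U$ and $b_i>s_j$. By Lemma~\ref{lem:window}, a truthful report gets her matched, and she trades. If $b_i\le q$, a truthful report gives her utility $0$. Sellers are symmetric.

\paragraph{Welfare guarantee}
A first-best pair has $b_i\ge\bar b$ and $s_j\le\bar s$. If also $s_j\le p_j<b_i$, then
\[s_j\le\min\{p_j,\bar s\}\le q\le\max\{p_j,\bar b\}\le b_i,\]
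so the pair trades. Lemma~\ref{lem:charge} now applies.
\end{proof}

\subsection{The Sampled-Costs Mechanism for Downward-Closed Markets}

By Example~\ref{ex:matroid}, an SBB mechanism for general constraints must depart from the first-best. Like the double auction of \citet{DFLLR21}, the following mechanism selects the buyers without looking at the sellers' reports, and offers each pair the larger of two prices. The uniform price is the rule with which \citet{CW23} obtain $2/3$ in bilateral trade from the seller's mean alone.

\begin{definition}[Sampled-Costs Mechanism]
For each seller $j$, independently draw a sample $\tilde s_j\sim F_j$ and a price $p_j$ uniform on $[0,3\mu_j]$. For each $(i,j)\in M(\Bb,\tilde\Bs)$, let $q=\max\{p_j,t_i\}$, where $t_i$ is the infimum of the reports at which $i$ is matched in the first-best for $\Bb_{-i}$ and $\tilde\Bs$. The pair trades at price $q$ if and only if $s_j\le q\le b_i$.
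\end{definition}

\begin{theorem}\label{thm:twothirds}
In every downward-closed market, the Sampled-Costs Mechanism is DSIC, IR, and SBB, and guarantees $2/3$.
\end{theorem}

The proof is in Appendix~\ref{app:twothirds}.

\section{Main Results for Combinatorial Markets}

\subsection{Gross-Substitutes Buyers}

A set $X$ is \emph{demanded} by a valuation $u$ at prices $\pi\ge0$ if it maximizes $u(X)-\pi(X)$. The valuation is \emph{gross substitutes} if, whenever $X$ is demanded and some prices rise, some set demanded at the new prices contains all items of $X$ whose prices did not change. We use three known facts about monotone valuations.
\begin{enumerate}
\item If every $v_i$ is gross substitutes, then so is the aggregate valuation $v$ \citep{LLN06}.
\item A gross-substitutes valuation is submodular \citep{GS99}.
\item \emph{(Single improvement)} If $u$ is gross substitutes and $X$ is not demanded at $\pi$, then $u(Z)-\pi(Z)>u(X)-\pi(X)$ for some $Z$ with $|Z\setminus X|\le1$ and $|X\setminus Z|\le1$ \citep{GS99}.
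\end{enumerate}

\begin{theorem}\label{thm:gs}
With gross-substitutes buyers, the adjusted VCG mechanism with independent good prices is DSIC, IR, and WBB, and guarantees $\beta$.
\end{theorem}

The incentive and budget properties were shown in Section~\ref{sec:vcg}. For the guarantee, recall that $A$ is the set of sellers who accept their prices and $X\subseteq A$ is the set sold. Define the \emph{threshold} of each seller $j\in S$ by
\begin{equation}\label{eq:threshold}
m_j=\max_{Z\subseteq A-j}\bigl(v(Z+j)-p(Z)\bigr)-\max_{Z\subseteq A-j}\bigl(v(Z)-p(Z)\bigr).
\end{equation}
It lies in $[0,v(S)]$, and it depends on neither $s_j$ nor $p_j$. Comparing the best set that contains $j$ with the best set that does not, we get
\begin{equation}\label{eq:sold}
s_j\le p_j<m_j\ \Longrightarrow\ j\in X\ \Longrightarrow\ s_j\le p_j\le m_j.
\end{equation}
So seller $j$ is, in effect, in a bilateral trade with a buyer of value $m_j$. The next two lemmas compare the market with these bilateral trades. Both hold for all costs and prices.

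\begin{lemma}\label{lem:gs-loss}
$\OPT-\ALG\le\sum_{j\notin X}(m_j-s_j)^+$.
\end{lemma}

\begin{proof}
Let $\pi_j=p_j$ for $j\in X$ and $\pi_j=m_j$ for $j\notin X$. We claim that $v$ demands $X$ at $\pi$, among all subsets of $S$. By single improvement, it suffices to compare $X$ with the sets $Z$ and $Z+j$, where $Z\subseteq X$ and $j\notin X$.

The set $Z$ is no better than $X$, by the choice of $X$. For $Z+j$, note that $X\subseteq A-j$, so the second maximum in \eqref{eq:threshold} equals $v(X)-p(X)$. Since also $Z\subseteq A-j$, we get $v(Z+j)-p(Z)-m_j\le v(X)-p(X)$. This proves the claim.

Let $O$ be the set sold in an optimal outcome. By the claim, $v(O)-v(X)\le\pi(O)-\pi(X)$. Therefore
\[\OPT-\ALG=v(O)-s(O)-v(X)+s(X)\le\sum_{j\in O\setminus X}(m_j-s_j)-\sum_{j\in X\setminus O}(p_j-s_j).\]
The last sum is nonnegative because $X\subseteq A$.
\end{proof}

\begin{lemma}\label{lem:gs-gain}
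$\ALG\ge\sum_{j\in X}m_j+\sum_{j\notin X}s_j$.
\end{lemma}

\begin{proof}
Let $j\in X$. The first maximum in \eqref{eq:threshold} equals $v(X)-p(X-j)$, by the choice of $X$. The second is at least $v(X-j)-p(X-j)$. Hence $m_j\le v(X)-v(X-j)$. By submodularity, these marginal values sum to at most $v(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gs}]
Let $w_j=m_j$ if $j\in X$, and $w_j=s_j$ otherwise. By \eqref{eq:sold},
\[w_j\ge s_j+(m_j-s_j)\one{s_j\le p_j<m_j}.\]
Since $m_j$ is independent of $(s_j,p_j)$ and $p_j$ is good, $\E[w_j]\ge\beta\,\E[\max\{m_j,s_j\}]$. Also by \eqref{eq:sold}, $\max\{m_j,s_j\}-w_j=(m_j-s_j)^+\one{j\notin X}$. Using Lemma~\ref{lem:gs-loss} for the first inequality and Lemma~\ref{lem:gs-gain} for the last,
\[
\E[\OPT-\ALG]\le\sum_j\E\bigl[\max\{m_j,s_j\}-w_j\bigr]\le\Bigl(\frac1\beta-1\Bigr)\sum_j\E[w_j]\le\Bigl(\frac1\beta-1\Bigr)\E[\ALG].
\]
Rearranging gives $\E[\ALG]\ge\beta\,\E[\OPT]$.
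\end{proof}

\subsection{XOS Buyers}

A valuation is \emph{XOS} if it is a maximum of nonnegative additive valuations. Single improvement fails for this class, so the proof of Lemma~\ref{lem:gs-loss} does not apply. With different prices we can still beat $1/2$.

\begin{theorem}\label{thm:xos}
Let $\alpha=0.553\ldots$ be the solution in $(0,1)$ of $\alpha\bigl(1-\ln(1-\alpha)\bigr)=1$. With XOS buyers, there are random prices with which the adjusted VCG mechanism guarantees $\alpha$.
\end{theorem}

The proof is in Appendix~\ref{app:xos}.

\section{Conclusion}

For dominant-strategy mechanisms that never run a deficit, bilateral trade is the hardest case of welfare approximation among all downward-closed single-parameter markets and all markets with gross-substitutes buyers. In matching markets this remains true if the mechanism may keep no money. In each case, all that the designer needs from the priors is one random price per seller.

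Two gaps remain. With strong budget balance, the optimal guarantee under downward-closed constraints lies in $[2/3,\beta]$, and we do not know its value even for matroid double auctions. For XOS buyers with weak budget balance, it lies in $[0.553,\beta]$. An upper bound below $\beta$ in either setting would show that some markets are strictly harder than a single trade.

\appendix

\section{Proofs of Lemmas~\ref{lem:upper} and~\ref{lem:good}}\label{app:bilateral}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Consider a deterministic DSIC, IR, and WBB mechanism. By IR and WBB, all payments are zero when there is no trade, and $b\ge s$ when there is trade.

Suppose that it trades at $(b,s)$ and at $(b',s')$, where $s'>b$. Then $b'\ge s'>b\ge s$. At the profile $(b',s)$, the buyer can secure utility at least $b'-b>0$ by reporting $b$. So trade occurs at $(b',s)$, and she pays at most $b$. The seller can secure a payment of at least $s'$ by reporting $s'$, so she is paid at least $s'>b$. This contradicts WBB.

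Hence there is a price $p$ such that $s\le p\le b$ at every profile with trade. The fixed price $p$ then obtains at least the welfare of the mechanism at every profile. A distribution over deterministic mechanisms therefore does no better than the best fixed price, and the lemma follows from the definition of $\beta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Let $s\sim F$ have mean $\mu$. For $b\ge0$ and $p\in[0,\infty]$, let
\[\varphi_b(p)=\E\bigl[(b-s)\one{s\le p\le b}\bigr],\qquad r_b=\beta\,\E[\max\{b,s\}]-\mu.\]
The function $\varphi_b$ is bounded and nonnegative. It is nondecreasing and right-continuous on $[0,b]$, and zero beyond $b$, so it is upper semicontinuous. Hence the set $K_b$ of distributions $G$ on $[0,\infty]$ with $\int\varphi_b\,dG\ge r_b$ is closed in the weakly compact space of all distributions on $[0,\infty]$.

We show that any finitely many of these sets, $K_{b_1},\ldots,K_{b_n}$, intersect. Let $C\subseteq\mathbb R^n$ consist of the vectors that are coordinatewise at most $(\int\varphi_{b_l}\,dG)_l$ for some $G$. This set is convex, and it is closed by compactness and upper semicontinuity. If the $K_{b_l}$ do not intersect, then some linear functional $\lambda$ strictly separates $(r_{b_l})_l$ from $C$. As $C$ is closed under decreasing coordinates, we may take $\lambda$ to be a probability vector with
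\[\sup_p\sum_l\lambda_l\varphi_{b_l}(p)<\sum_l\lambda_lr_{b_l}.\]
For a buyer whose value is $b_l$ with probability $\lambda_l$, this contradicts the definition of $\beta$.

By compactness, some $G$ lies in every $K_b$. Since $\varphi_b(\infty)=0\le\varphi_b(0)$, we may move its mass at $\infty$ to $0$. Let $p\sim G$. For $0\le b'<b$,
\[\E\bigl[(b-s)\one{s\le p<b}\bigr]\ge\E\bigl[(b'-s)\one{s\le p\le b'}\bigr]\ge r_{b'}.\]
Letting $b'\uparrow b$ gives the required inequality for $b>0$. For $b=0$ it reads $\mu\ge\beta\mu$.
\end{proof}

\section{The Sampled-Costs Mechanism: Proofs}\label{app:twothirds}

\begin{lemma}\label{lem:uniform}
Let $s\ge0$ have mean $\mu$, let $p$ be independent and uniform on $[0,3\mu]$, and let $g(b)=\E[(b-s)\one{s\le p\le b}]$. For every $b\ge0$ and every down-set $D$, with $x=\Pr[s\in D]$,
\[x\,g(b)+\frac\mu3\ge\frac23\,\E\bigl[(b-s)\one{s\in D}\bigr].\]
\end{lemma}

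\begin{proof}
If $\mu=0$, then $g(b)=b$ and the claim is immediate. Let $\mu>0$. For $b\le3\mu$ we have $g(b)=\E[((b-s)^+)^2]/(3\mu)$. By the Cauchy--Schwarz and AM--GM inequalities,
\[\frac23\,\E\bigl[(b-s)\one{s\in D}\bigr]\le\frac23\sqrt{3\mu\,x\,g(b)}=2\sqrt{x\,g(b)\cdot\frac\mu3}\le x\,g(b)+\frac\mu3.\]
For $b\ge3\mu$, both sides of the claim are affine in $b$. The right side has slope $2x/3$. The left side has slope $x\Pr[s\le p]\ge x\,\E[1-s/(3\mu)]=2x/3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twothirds}]
IR and SBB are immediate. A seller's report affects neither her partner nor her price, so truthful reporting is optimal for her. For a buyer $i$, Lemma~\ref{lem:invariance} shows that $j$ and $q$ are the same at all reports at which she is matched. If $s_j>q$, she cannot trade. Otherwise the reports at which she trades form an up-set with infimum $q$. So the mechanism is DSIC.

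Fix $\Bb$ and a seller $j$. For a cost vector $z$ of the other sellers, let $D(z)$ be the down-set of costs at which $j$ is matched in the first-best. Let $b(z)$ be her partner's value, or $0$ if $D(z)$ is empty, and let $x(z)=\Pr[s_j\in D(z)]$.

Condition on $\tilde\Bs_{-j}=z$. The mechanism selects $j$ with probability $x(z)$, independently of $(s_j,p_j)$. A selected buyer has $b_i\ge t_i$, so a selected pair trades whenever $s_j\le p_j\le b_i$. No trade has negative gains. By Lemma~\ref{lem:uniform}, the expected value of the final holder of item $j$ is therefore at least
\[\mu_j+x(z)\,g(b(z))\ge\frac23\,\E\bigl[s_j+(b(z)-s_j)\one{s_j\in D(z)}\bigr].\]
The last expectation is the expected value of the first-best holder of item $j$ given $\Bs_{-j}=z$. Since $\tilde\Bs_{-j}$ and $\Bs_{-j}$ have the same distribution, averaging over $z$ and summing over $j$ completes the proof.
\end{proof}

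\section{XOS Buyers: Proofs}\label{app:xos}

We use a variant of the random-quantile price of \citet{BD21}. Let $u$ equal $1-\alpha$ with probability $\alpha$, and otherwise have density $\alpha/u$ on $(1-\alpha,1)$. By the choice of $\alpha$, the total mass is $1$. For a seller with distribution $F$, the price is $p=\min\{t\ge0:F(t)\ge u\}$.

\begin{lemma}\label{lem:quantile}
For $s\sim F$ independent of $p$, every $a\ge0$, and every down-set $D$,
\[\E\bigl[s+(a-p)^+\one{s\in D,\ s\le p}\bigr]\ge\alpha\,\E\bigl[s+(a-s)^+\one{s\in D}\bigr].\]
\end{lemma}

\begin{proof}
Fix $t\ge0$. Let $z=F(t)$ and $h_t(x)=\one{x\le t}\bigl(\Pr[x\le p\le t]-\alpha\bigr)$.

If $z<1-\alpha$, then $\E[h_t(s)]\ge-\alpha z\ge-(1-\alpha)(1-z)$. Now suppose that $z\ge1-\alpha$. We have $F(p)\ge u$, and $p\le t$ exactly when $u\le z$. So
\[\Pr[s\le p\le t]\ge\E[u\,\one{u\le z}]=\alpha(1-\alpha)+\alpha(z-1+\alpha)=\alpha z,\]
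and $\E[h_t(s)]\ge0$. In both cases, Part 1 of Lemma~\ref{lem:cap} gives
\[\Pr[s\in D,\ s\le p\le t]-\alpha\Pr[s\in D,\ s\le t]\ge-(1-\alpha)\Pr[s>t].\]
Integrate over $t\in[0,a]$. The left side becomes $\E[(a-p)^+\one{s\in D,\ s\le p}]-\alpha\,\E[(a-s)^+\one{s\in D}]$, and the right side becomes at least $-(1-\alpha)\E[s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:xos}]
Draw the prices above independently. For each $Y\subseteq S$, fix nonnegative numbers $(a^Y_j)_{j\in Y}$ with $a^Y(Y)=v(Y)$ and $a^Y(Z)\le v(Z)$ for all $Z\subseteq Y$. These exist: take an optimal partition of $Y$, and for each buyer an additive valuation that attains her value on her part.

Let $O$ maximize $v(O)-s(O)$, with ties broken by a fixed order, and write $a=a^O$. Then
\[\OPT\le s(S)+\sum_{j\in O}(a_j-s_j)^+.\]
The mechanism could have sold the set $\{j\in O:s_j\le p_j\le a_j\}$. Since $s(X)\le p(X)$,
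\[\ALG\ge s(S)+v(X)-p(X)\ge s(S)+\sum_{j\in O}(a_j-p_j)^+\one{s_j\le p_j}.\]
Fix $j$ and $\Bs_{-j}$. As in Lemma~\ref{lem:invariance}, the costs at which $j\in O$ form a down-set $D$. On this set $O$, and hence $a_j$, is constant. By Lemma~\ref{lem:quantile}, the expected contribution of $j$ to the bound on $\ALG$ is at least $\alpha$ times her expected contribution to the bound on $\OPT$. Summing over $j$ proves the theorem.
\end{proof}

\end{document}
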